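\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Interpolation for Curves in Projective Space\\ through Points on a Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Larson and Vogt, sharpening a bounded-error theorem of Larson, proved that with four
exceptions a Brill--Noether curve of degree $d$ and genus $g$ in $\pp^r$ passes through
$n$ general points exactly when
\[(r-1)n \leq (r+1)d-(r-3)(g-1).\]
We determine what happens when any number of the points are confined to a hypersurface
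$S$ that does not contain the curve. Our answer holds outside one finite set of triples
$(d,g,r)$, which is independent of $S$. If $S$ is not a hyperplane, the criterion is
unchanged. If $S$ is a hyperplane, the only new requirement is that at most
\[\min\left(d,\left\lfloor\frac{(r+1)d-(r-3)g-4}{r-1}\right\rfloor\right)\]
of the points lie on $S$. In particular, this is the exact number of general points
contained in the hyperplane section of a general curve.
\end{abstract}

\section{Introduction}

Through how many prescribed points can one pass a curve of degree $d$ and genus $g$ in
$\pp^r$? In degeneration arguments the prescribed points are often not general in
$\pp^r$. They may be the nodes of a curve with a component in a hyperplane or a quadric,
and are then general only in a hypersurface. We study the question for such points, and
for the following class of curves.

\begin{defi}
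Suppose that $r\geq 3$ and $\rho:=(r+1)d-rg-r(r+1)\geq 0$. A \emph{Brill--Noether curve
(BN-curve)} is a stable map in the unique component of $\overline{M}_g(\pp^r,d)$ that
dominates $\overline{M}_g$ and whose general member is nondegenerate.
\end{defi}

\noindent
This component has dimension
\[\chi:=(r+1)d-(r-3)(g-1),\]
so a BN-curve through $n$ general points can exist only if $(r-1)n\leq\chi$. After work
on canonical curves \cite{can}, nonspecial curves \cite{aly}, and curves in $\pp^3$ and
$\pp^4$ \cite{vogt,p4}, Larson \cite{ibe} showed that $(r-1)n\leq\chi-2r$ is sufficient.
Larson and Vogt \cite{lv} then removed the error term, with exactly four exceptions.

Now require $m$ of the points to be general in a hypersurface $S$ that does not contain
the curve. The same count shows that $(r-1)n\leq\chi$ is necessary. If $S$ is a hyperplane
there are two more conditions. One is $m\leq d$. The other is $(r-1)m\leq\chi-(r+1)$,
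because the automorphisms of $\pp^r$ fixing $S$ pointwise form a group of dimension
$r+1$, which acts with finite stabilizers on the smooth nondegenerate curves through $m$
given points of $S$. Our main theorem says that there are no further obstructions.

\begin{thm}\label{main}
For all but finitely many triples $(d,g,r)$ with $r\geq 3$ and $\rho\geq 0$, the following
holds for every integral hypersurface $S\subset\pp^r$ and all $0\leq m\leq n$. Let
$p_1,\dots,p_m\in S$ and $p_{m+1},\dots,p_n\in\pp^r$ be general. These points lie on a
smooth nondegenerate BN-curve $C\not\subset S$ of degree $d$ and genus $g$ if and only if
\begin{equation}\label{eq:n}
(r-1)n\leq (r+1)d-(r-3)(g-1)
\end{equation}
and, in case $S$ is a hyperplane,
\begin{equation}\label{eq:m}
m\leq\min\left(d,\frac{(r+1)d-(r-3)g-4}{r-1}\right).
\end{equation}
\end{thm}

The exceptions are finite in total, and not only for each $r$. The case $m=0$ is the
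theorem of \cite{lv}, which we use in the proof. The case $m=n$ gives:

\begin{cor}\label{section}
For all but finitely many $(d,g,r)$, the number of general points contained in the
hyperplane section of a general BN-curve is exactly
\[\min\left(d,\left\lfloor\frac{(r+1)d-(r-3)g-4}{r-1}\right\rfloor\right).\]
\end{cor}

This number appears as an upper bound in \cite{ibe}, whose second main theorem is the
lower bound
\[\min\left(d,\frac{(r-1)^2d-(r-2)^2g-(2r^2-5r+12)}{(r-2)^2}\right).\]
For $\rho=0$ and $g\gg r\gg0$, the lower bound is about a third of the true value.
Planes and quadrics in $\pp^3$, and hyperplanes in $\pp^4$, are treated completely in
\cite{quadrics,vogt,p4}. In those cases the whole intersection $C\cap S$ is general, with
finitely many exceptions. In all other cases $C\cap S$ is usually far from general, and
the problem is to control a part of it.

\begin{rem}
We do not determine the exceptional set, and our proof would give only a poor bound on
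it. It is larger than the exceptional set of \cite{lv}: for instance,
Corollary~\ref{section} fails for $(d,g,r)=(10,4,6)$ (Remark~\ref{example}). On the other
hand, Corollaries~\ref{s0} and~\ref{addline} show that Corollary~\ref{section} has no
exceptions with $r\geq4$, $d\geq g+r$, and $g\notin\{4,6\}$.
\end{rem}

We prove these results by studying the normal bundle. The evaluation map to $(\pp^r)^n$
is smooth at a marked curve if $H^1(N_C(-p_1-\dots-p_n))=0$. So we must compute the
cohomology of $N_C(-D)$ for certain divisors $D$ that are not general. The principal
case is the following.

\begin{thm}\label{normal}
Let $r\geq5$, and suppose that $(d,g)\neq(3r+i,\,2r+2+i)$ for $0\leq i\leq3$. With finitely
many exceptions $(d,g,r)$, every divisor $D$ of degree $n$ contained in a general
hyperplane section of a general BN-curve $C$ satisfies
\[h^1(N_C(-D))=\max\big(0,\,(r-1)n-\chi+r+1\big).\]
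\end{thm}

\noindent
For the four omitted families we prove the part of this formula that Theorem~\ref{main}
needs.

When $d=g+r$, a form of the classical Gale duality of point sets (see \cite{ep}) turns $D$
into a general divisor on another BN-curve, to which \cite{lv} applies. The main work is
to pass from there to special curves with no error. For this we attach a chain of
rational normal curves, ending with an $(r+1)$-secant rational curve of degree $r-1$. The
latter curve is the one used in \cite{lv}. Its nodes lie on a hyperplane, so they are not
general. The key idea is to divide them between two components. Each component then
carries general points, and the required vanishing can be checked on each component by a
separate specialization. We also attach $1$- and $2$-secant lines, as in \cite{aly}.

\paragraph{Note:} We work over $\mathbb{C}$; the results follow over any algebraically
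closed field of characteristic zero. Reducible curves are nodal curves with an unramified
map to $\pp^r$, and $N$ denotes the normal bundle of the map. Until
Section~\ref{sec:proof} we assume $r\geq4$. The phrase ``$r$ is large'' means that $r$
exceeds an absolute constant.

\section{The Conormal Bundle}

Put $x=r-1$ and $s=g-d+r$, so that
\[g=(r+1)s+\rho\qquad\text{and}\qquad d=r(s+1)+\rho.\]
We call $(s,\rho)$ the \emph{type} of the curve. Write $V=H^0(\oo_{\pp^r}(1))$. For a point
$u$ of a smooth curve $C\subset\pp^r$, let $\hat u\in V^*$ be a lift of $u$, and let
$\hat T_u\subset V^*$ be the cone over the tangent line. The fiber of $N_C(-1)$ at $u$ is
$V^*/\hat T_u$, and $V^*\subset H^0(N_C(-1))$ when $C$ is nondegenerate. For a divisor $D$
of degree $n$, set
\[K(D)=H^0(N_C^\vee\otimes\omega_C(D))=H^1(N_C(-D))^*,\qquad\kappa(D)=\dim K(D),\]
and
\[\nu_1(n)=xn-\chi+r+1,\qquad\nu_2(n)=xn-\chi.\]
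Then $\kappa(D)=\nu_2(n)+h^0(N_C(-D))$. Hence $\kappa(D)\geq\nu_2(n)$ always, and
$\kappa(D)\geq\nu_1(n)$ if $D$ lies in a hyperplane section. With $b=g-(d-n)$, we have
\begin{equation}\label{nu}
\nu_1(n)=x(b-2)-4g+2s+2,\qquad\nu_1(d)=(r-5)g+2s-2r+4.
\end{equation}

\begin{defi}
Let $C$ be a general BN-curve of a given type, let $H$ and $H'$ be general hyperplanes, and
put $S_1=H$ and $S_2=H\cup H'$. For $k\in\{1,2\}$, the type is \emph{$k$-good} if for each
$0\leq n\leq kd$ some $D\subset C\cap S_k$ of degree $n$ has $\kappa(D)=\max(0,\nu_k(n))$.

The type is \emph{excellent} if it is $1$-good, and $\kappa(D)=\max(0,\nu_2(n))$ whenever
$C\cap H\subset D\subset C\cap S_2$ and $n\geq d+2$.
\end{defi}

By uniform position, the choice of $D$ does not matter when $k=1$, or in the definition of
excellence. By semicontinuity, it is enough to find the divisors on one possibly
reducible BN-curve transverse to $S_k$. The equality $\kappa=0$ passes to smaller
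divisors. The equality $\kappa=\nu_k$ says that $h^0(N_C(-D))$ is as small as possible, so
it passes to larger divisors in $C\cap S_k$. To prove that a type is $k$-good, it
therefore suffices to produce divisors of the one or two \emph{critical} degrees, those
with $|\nu_k(n)|<x$.

\begin{lm}\label{good-exc}
A $1$-good type with $\nu_1(d)\geq0$ is excellent.
\end{lm}
\begin{proof}
Here $H^0(N_C(-1))=V^*$. Any two points of $C\cap H'$ have disjoint tangent lines, so no
nonzero section vanishes at both.
\end{proof}

We will use the following two results.

\begin{thm}[Theorem~1.4 of \cite{lv}]\label{LV}
Let $C$ be a general BN-curve with
\[(d,g,r)\notin\{(5,2,3),(6,4,3),(6,2,4),(7,2,5),(10,6,5)\}.\]
Then $\kappa(D)=\max(0,\nu_2(n))$ for a general effective divisor $D$ of degree $n$.
\end{thm}

\noindent
By semicontinuity, the same holds if $\oo_C(D)$ is a general line bundle of degree
$n\geq0$. The theorem also holds for maps to $\pp^2$, whose normal bundle is a nonspecial
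line bundle.

\begin{lm}[Special cases of Theorems~1.6 and~1.9 of \cite{rbn}]\label{glue}
A nondegenerate BN-curve $X$ remains a BN-curve after attaching, at smooth points, any of
the following:
\begin{itemize}
\item a line, at one or two points;
\item a rational normal curve, at $r+2$ points;
\item if $\rho\geq1$, a rational normal curve of a hyperplane transverse to $X$, at $r+1$
points.
\end{itemize}
\end{lm}

As in the theory of Gaussian maps \cite{wahl}, we view sections of the conormal bundle as
tensors. Let $L=\oo_C(1)$ and let $M$ be a line bundle. The sequence
\[0\to N_C^\vee(1)\to V\otimes\oo_C\to\mathcal{P}^1(L)\to0\]
identifies $H^0(N_C^\vee(1)\otimes M)$ with the space of $T\in V\otimes H^0(M)$ that vanish
doubly on the diagonal, as sections of $L\boxtimes M$ on $C\times C$. The space $K(D)$ is
the case $M=\omega_C\otimes L^{-1}(D)$. For $\xi\in V^*$ we write
$T(\xi,\cdot)\in H^0(M)$ for the contraction, and $T(\xi,u)$ for its value at $u$. If $C$
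is nondegenerate, \emph{every nonzero $T$ has rank at least $3$}. Indeed, a tensor of rank
one does not vanish on the diagonal, and a tensor of rank two that vanishes doubly would
give a pencil with zero Wronskian.

If $B$ is a smooth component of a nodal curve $X$, then by \cite[Corollary~3.2]{hh} the
bundle $N_X^\vee|_B$ is the subsheaf of $N_B^\vee$ defined by one condition at each node $u$:
\begin{equation}\label{node}
T(\xi,u)=0,\quad\text{where $\xi$ is the direction of the other branch at $u$.}
\end{equation}

\section{Duality}

\begin{lm}\label{dual}
Let $C$ be a general BN-curve with $s\in\{0,1\}$. Write $C\cap H=D+E$, and put
$b=g-\deg E$. If $b\leq2$ then $\kappa(D)=0$. If $b\geq3$, then $|\omega_C(-E)|$ defines a
general BN-curve $f\colon C\to\pp^{b-1}$ of degree $g+b-2$, and
\[\kappa(D)=h^1(N_f(-D)).\]
Moreover, $D$ is a general divisor, independent of $f$, when $s=0$. It is contained in a
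general hyperplane section of $f$ when $s=1$.
\end{lm}
\begin{proof}
If $s=0$, then $D+E$ is a general effective divisor. If $s=1$, then $L=\omega_C(-E')$ with
$E'$ general of degree $g-r-1$, and $D+E+E'$ is a general canonical divisor. By uniform
position, the splittings of a general canonical divisor into three parts of given degrees
form an irreducible family, so $E$ and $E'$ play symmetric roles. This gives the
assertions about generality.

In both cases $V=H^0(L)$. So $K(D)$ consists of all sections of $L\boxtimes M$ that vanish
doubly on the diagonal, where $M=\omega_C(-E)$. If $b\leq2$ then $h^0(M)\leq2$, and there
are none. Otherwise, exchanging the factors identifies $K(D)$ with
$H^0(N_f^\vee\otimes M\otimes L)=H^0(N_f^\vee\otimes\omega_C(D))$.
\end{proof}

\begin{cor}\label{s0}
The type $(0,g)$ is $1$-good if $g\notin\{4,6\}$, and for every $g$ if $r$ is large.
\end{cor}
\begin{proof}
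We may assume $b\geq3$. Here $\deg D=r+b$, which gives
$-\chi(N_f(-D))=x(b-2)-4g+2=\nu_1(\deg D)$. Now apply Theorem~\ref{LV} to $f$. The only
exceptions that can occur are the canonical curves of genus $4$ and $6$. For these,
$H^0(N_f(-D))=0$ once $r$ is large.
\end{proof}

\begin{rem}\label{example}
Take $(d,g,r)=(10,4,6)$ and $D=C\cap H$. Then $f$ is a canonical curve in $\pp^3$. It lies
on a quadric, so it cannot pass through $10$ general points, and $\kappa(D)>0$. By generic
smoothness $C\cap H$ is not general, although \eqref{eq:m} allows $m=10$.
\end{rem}

\section{Attaching Lines}

The first lemma is a dual form of the description of $1$-secant lines in
\cite[Lemma~8.5]{aly}.

\begin{lm}\label{tails}
Let $X$ be obtained from a smooth BN-curve $C$ by attaching lines $\ell_i$ at distinct
points $u_i$, in nontangent directions $\xi_i$. Let $D_X$ consist of a divisor $D$ on $C$
and $j_i$ points on each $\ell_i$. On a general smoothing of $(X,D_X)$, the number $\kappa$
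is at most the dimension of
\[\Big\{T\in K\big(D+\textstyle\sum(j_i-1)u_i\big):
T(\xi_i,\cdot)\text{ vanishes doubly at $u_i$ for all $i$}\Big\}.\]
\end{lm}
\begin{proof}
The nodes are separating. So in a one-parameter smoothing we may twist
$M=\omega\otimes L^{-1}(D_X)$ by multiples of the $\ell_i$, to give it degree zero on each
line. Its restriction to $C$ is then $\omega_C\otimes L^{-1}(D+\sum(j_i-1)u_i)$.

We have $N_X^\vee(1)|_{\ell_i}\simeq\oo^{x-1}\oplus\oo(-1)$, where $\oo^{x-1}$ consists of the
linear forms vanishing on $\hat T_{u_i}+\langle\xi_i\rangle$. Near $u_i$, this is the twisted
conormal bundle of the cone over $C$ with vertex $[\xi_i]$. Hence a section of
$N_X^\vee(1)\otimes M$ is determined by its restriction $T$ to $C$, and its value at $u_i$
lies in the conormal space of that cone. Together with \eqref{node}, this says that
$T(\xi_i,\cdot)$ vanishes doubly at $u_i$. Now apply semicontinuity.
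\end{proof}

\begin{cor}\label{addline}
If $(s,\rho)$ is $1$-good, or excellent, then so is the type $(s-1,\rho+r+1)$ of degree
$d+1$ and genus $g$.
\end{cor}
\begin{proof}
Attach one general line, and add its point on $H$ to $D$. This lowers $\nu_k$ by $2$. If
two independent linear maps are proportional at every vector, they have rank one. So for
general $\xi$, the sections $T(\xi,\cdot)$ with $T\in K(D)$ span a space of dimension at
least $\min(2,\kappa(D))$. Double vanishing at a general point therefore imposes
$\min(2,\kappa(D))$ conditions. This handles all the required degrees except the smallest
and the largest. These follow from their neighbors, since $\nu_1(1)\leq 0$ and
$\nu_2(2d-1)=(r-3)(d+g-1)-x\geq0$ for every type.
\end{proof}

\begin{cor}\label{fixedg}
For fixed $g$ and $r$, every type of sufficiently large degree is excellent and $2$-good.
\end{cor}
\begin{proof}
Let $n$ be a degree with $|\nu_2(n)|<x$; then $n-d=2d/x+O(1)$. It suffices to find a
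divisor of degree $n$, containing the section by $H$ and contained in the section by
$S_2$, with $\kappa=\max(0,\nu_2(n))$.

Attach $xg$ general lines to a general BN-curve $C$ of degree $d-xg$. Take both points of
$S_2$ on each line, and a divisor $D$ made up of $C\cap H$ and $n-d-xg$ points of
$C\cap H'$. This is possible for large $d$, as $x\geq3$. In Lemma~\ref{tails}, let the
points of attachment come together in groups of $x$ at general points $w_1,\dots,w_g$,
with general directions. The directions in each group form a local frame of $N_C(-1)$, so
the conditions become double vanishing of $T$ at each $w_i$. By semicontinuity we get the
bound $\kappa(D+(x-2)\sum w_i)$ on $C$. The class of this divisor is general, so
Theorem~\ref{LV} shows that the bound equals $\max(0,\nu_2(n))$.
\end{proof}

Our main construction will start from a curve with $\nu_1(d)$ large. For $r=5$ we have
$\nu_1(d)=2s-6$, so Corollary~\ref{s0} supplies no such curve. We obtain one by attaching
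polygons of secant lines.

\begin{lm}\label{five}
Let $r=5$ and fix $s\geq3$. Then $(s,\rho)$ is $1$-good for all sufficiently large $\rho$.
\end{lm}
\begin{proof}
Since $\nu_1(d-e)=2s-6-4e$, the critical degrees correspond to one or two values of
$e\geq0$ that do not depend on $\rho$. Fix one. Write $C\cap H=D+E$ with $\deg E=e$, and put
\[F=N_C(-D)=N_C(-1)(E),\qquad\epsilon(\rho)=\min(h^0(F)-6,\,h^1(F)).\]
We must show that $\epsilon(\rho)=0$ for large $\rho$. It suffices to show that
$\epsilon(\rho+l)\leq\epsilon(\rho)$ for $l\geq4$, and that
$\epsilon(\rho+7)<\epsilon(\rho)$ when $\epsilon(\rho)>0$.

Form $X$ by attaching secant lines $\ell_i=\overline{u_iv_i}$ for $i\in\mathbb{Z}/l$, and
form $D_X$ by adding the points $\ell_i\cap H$ to $D$. The Euler characteristic does not
change. We have $N_X(-1)|_{\ell_i}\simeq\oo(1)^2\oplus\oo^2$, and the trivial quotient has
fiber $Q_i=V^*/(\hat T_{u_i}+\hat T_{v_i})$. Near $u_i$, the positive part contains the
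normal direction to $X$ in the cone over $C$ with vertex $v_i$, and similarly near $v_i$.
Hence $H^0(N_X(-D_X))$ is the space of rational sections $\phi$ of $F$, with at worst simple
poles at $u_i$ in the direction $\hat v_i$ and at $v_i$ in the direction $\hat u_i$, such that
\[\phi(u_i)=\phi(v_i)\quad\text{in }Q_i.\]
These values are defined by first reducing $\phi$ modulo the direction of its pole.

Choose points $p_i\in C$ and general constants $c_i$. Using local coordinates, put
$u_i=p_i$ and $v_i=p_{i+1}+c_it$. Fix an effective divisor $P$, away from the $p_i$, with
$H^1(F(P))=0$. The restriction map $A\colon H^0(F(P))\to F(P)|_P$ has kernel $H^0(F)$ and
cokernel $H^1(F)$. For each of the $2l$ allowed poles, choose a rational section of $F(P)$,
holomorphic in $t$, having only that pole, with principal part $\hat v_i/(z-u_i)$ or
$\hat u_i/(z-v_i)$. Our space is then the kernel of a matrix
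\[\begin{pmatrix}A&*\\ *&t^{-1}B+*\end{pmatrix},\]
where the stars are holomorphic at $t=0$. Apart from its own two poles, the only poles that
approach the ends of $\ell_i$ are those at $v_{i-1}$ and $u_{i+1}$. So $B$ is block
diagonal, with blocks
\[B_i=\big(-\hat p_{i-1}/c_{i-1},\ -\hat p_{i+2}/c_i\big)\colon
\mathbb{C}^2\to V^*/(\hat T_{p_i}+\hat T_{p_{i+1}}).\]
For $l\geq4$ and general $p_i$, all blocks are invertible. For small $t$ the matrix then has
rank at least $\operatorname{rk}A+2l$, which gives $\epsilon(\rho+l)\leq\epsilon(\rho)$.

Now suppose that $\epsilon(\rho)>0$, and take $l=7$. Choose $p_0,\dots,p_5$ general, and let
$y=0$ be the hyperplane through $p_2$ that is tangent at $p_0$ and $p_1$. As $g>0$, the
pencil of hyperplanes tangent at $p_0$ and $p_1$ has at least two moving points. Let
$p_{-1}\neq p_2$ be another moving point on $y=0$. Only $B_0$ involves both $p_{-1}$ and
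$p_2$, so $B_0$ has rank one and the other blocks are invertible. Eliminating the
invertible part of $B$ and setting $t=0$ leaves a matrix
$\left(\begin{smallmatrix}A&\alpha\\ \beta&*\end{smallmatrix}\right)$ with one extra row
and column. It suffices to show that $\alpha\notin\operatorname{im}A$ and that
$\beta\neq0$ on $\ker A$, since its kernel then has dimension $h^0(F)-1$.

The class of $\alpha$ in $H^1(F)=K(D)^*$ is a combination of the functionals
$T(\hat p_{-1},p_0)$ and $T(\hat p_2,p_1)$. The ratio of the coefficients is proportional to
$c_{-1}/c_0$, hence general, so this class is nonzero. Next,
$\beta(\phi)=y(\phi(p_0)-\phi(p_1))$. If $\beta$ vanished on $H^0(F)$ for general choices,
every $\phi\in H^0(F)$ would satisfy $\phi(u)\equiv\phi(v)\pmod{\hat T_u+\hat T_v}$ for
general $u$ and $v$. After subtracting an element of $V^*$, such a $\phi$ vanishes at two
general points $u$ and $v$. Then $\phi(w)$ lies in the images of both $\hat T_u$ and
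$\hat T_v$ in $V^*/\hat T_w$. Three general tangent lines span $\pp^5$, so $\phi=0$. This
would give $h^0(F)=6$, contrary to assumption.
\end{proof}

\section{Attaching a Chain of Rational Curves}

In this section we increase $s$. Put
\[(j,c)=\begin{cases}(3,6)&\text{if }r\geq6,\\(4,2)&\text{if }r=5,\\(4,3)&\text{if }r=4,
\end{cases}\qquad\text{so that}\qquad c=6-x(j-3).\]

\begin{prop}\label{chain}
Let $(s,\rho)$ be $k$-good, with $\rho\geq1$ and $g\geq2$. Let $a\geq1$, and suppose that
\[\nu_k(kd)\geq\mu:=ca+r+1.\]
Suppose also that one of the following holds:
\begin{enumerate}
\item[(i)] $a\geq3r^{3/2}$;
\item[(ii)] $k=1$, $r$ is large, $\rho\leq2r$, and either $s=1$, or else $s=0$, $a=1$, and
$\rho\geq5$.
\end{enumerate}
Then $(s+a+1,\rho-1)$ is $k$-good.
\end{prop}

We first study the conditions that the nodes will impose. Let $B$ be a smooth
nondegenerate curve, and let $K\subset H^0(N_B^\vee(1)\otimes M)$ be a subspace. A
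\emph{single condition} is one of the form $T(\xi,u)=0$. For general $\xi$ and $u$ it is
nontrivial on any given nonzero subspace. The \emph{pair} $(u,v)\in B\times B$ imposes the
two conditions
\[T(\hat u,v)=T(\hat v,u)=0.\]
Pairs are dual to the modifications $[u\leftrightarrow v]$ of \cite{lv}. Call a subspace
\emph{symmetric} if the two conditions of a general pair are dependent on it. The next
lemma is in the spirit of Lov\'asz's work on independent lines \cite{lovasz}.

\begin{lm}\label{lines}
Let $2\delta\leq\dim K$. If $\delta$ general pairs do not impose independent conditions on
$K$, then $K$ has a symmetric subspace of codimension less than $\delta$.
\end{lm}
\begin{proof}
For $p\in B\times B$, let $\lambda(p)\subset K^*$ be the span of the two conditions. The
$\lambda(p)$ with $p$ in any dense open set span $K^*$. Let $i<\delta$ be the largest number
of independent general pairs. If $i=0$, then $K$ is symmetric.

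Otherwise put $W=\lambda(p_1)+\dots+\lambda(p_i)$, with general $p_1,\dots,p_i$. As
$2i+1<\dim K$, a general $\lambda(p)$ is not contained in any given subspace of dimension at
most $2i+1$. So $\pi(p)=\lambda(p)\cap W$ has dimension one. Replace $p_1$ by another general
pair, to get a space $W'$. Then $\dim(W+W')=2i+1$, so $\lambda(p)\not\subset W+W'$, and hence
$\lambda(p)\cap W'=\pi(p)$. Replacing the pairs one at a time shows that $\pi(p)$ does not
depend on $p_1,\dots,p_i$.

The span $\Lambda$ of the general $\pi(p)$ therefore lies in every general $W$. In
$K^*/\Lambda$, the general $\lambda(p)$ have one-dimensional images, and these images span.
Since $W\neq K^*$, we get $\dim W/\Lambda=i$. So $\dim\Lambda=i$, and $\Lambda^\perp$ is
symmetric of codimension $i$.
\end{proof}

\begin{lm}\label{pairs}
\begin{enumerate}
\item[(a)] Let $B$ be a rational normal curve, let $\deg M=j$, and let
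$K=H^0(N_B^\vee(1)\otimes M)$. Then $\dim K=x(j-1)$. If $2\delta\leq\dim K$ and
$\delta\leq\dim K-\binom j2$, then $\delta$ general pairs are independent.
\item[(b)] If $K$ surjects onto the sum of the fibers at $p$ general points, and
$2\delta\leq p\min(p-1,x)$, then $\delta$ general pairs are independent.
\item[(c)] Suppose that $r\geq10$, that $h^0(M)\leq r/5$, and that evaluation of $K$ at a
general point has maximal rank. Then $\delta=\lfloor(r+2)/2\rfloor$ general pairs impose
$\min(\dim K,2\delta)$ conditions.
\end{enumerate}
\end{lm}
\begin{proof}
(a) The space $K$ consists of $(z-w)^2$ times the forms of bidegree $(r-2,j-2)$. Take a
symmetric subspace and divide by its greatest common divisor. The resulting forms satisfy
$Q(w,z)=\gamma\,Q(z,w)$, for a rational function $\gamma$ independent of $Q$. They have no
common factor, so $\gamma$ is constant. Thus they are all symmetric or all skew, of degree at
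most $j-2$ in each variable, and the subspace has dimension at most $\binom j2$. Now apply
Lemma~\ref{lines}.

(b) Choose a simple graph on the $p$ points with $\delta$ edges and all valences at most
$x$. At each point, the directions toward its neighbors are independent in the normal
space. So the edges are independent pairs.

(c) Write $b=h^0(M)$ and $\kappa=\dim K$. Each general pair cuts down any nonzero space, so we
may assume $\kappa>\delta\geq2b$. On a symmetric subspace, and for general $u$, the equation
$T(\hat u,\cdot)=0$ implies $T(\cdot,u)=0$. So the image of this subspace in the fiber at $u$
has dimension at most $b$, and its codimension in $K$ is at least
\[\min(\kappa,x)-b\geq\min(\lfloor\kappa/2\rfloor,\delta).\]
By Lemma~\ref{lines}, $\min(\lfloor\kappa/2\rfloor,\delta)$ general pairs are independent. If
$\kappa<2\delta$ is odd, one more pair removes the last dimension.
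\end{proof}

Pairs arise from nodes in the following way. Take $e+2$ points $u_i$ in linear general
position in a $\pp^e$, with lifts scaled so that $\sum\hat u_i=0$. The rational normal curves
of $\pp^e$ through them are given by $t\mapsto\sum\hat u_i/(t-t_i)$, for distinct constants
$t_i$. The tangent direction at $u_i$ is
\begin{equation}\label{tangent}
\xi_i=\sum_{l\neq i}\frac{\hat u_l}{t_i-t_l}.
\end{equation}
If $t_i$ and $t_l$ come together and stay away from the other constants, then the tangent
lines at $u_i$ and $u_l$ both tend to $\overline{u_iu_l}$. We call this \emph{matching} $u_i$
with $u_l$. Any set of disjoint matchings can be made at once. (Specializations of this
kind appear in \cite{p4,lv}.)

We will also use that \eqref{node} is linear in $\xi$. So if one direction ranges over a set
that spans the normal space, while everything else is fixed, then some member of the set
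gives the same rank as a general direction.

\begin{proof}[Proof of Proposition~\ref{chain}]
Let $C$ be a general BN-curve of type $(s,\rho)$, and put $c'=r+2-c$. Build
\[X=C\cup R_1\cup\dots\cup R_a\cup Y\]
by making the following general choices in order:
\begin{itemize}
\item $R_1$ is a rational normal curve attached to $C$ at $r+2$ points.
\item For $i\geq2$, $R_i$ is a rational normal curve attached to $C$ at $c$ points and to
$R_{i-1}$ at $c'$ points.
\item $Y$ is a rational normal curve in a hyperplane $\Pi$, attached to $C$ at $c-1$ points
and to $R_a$ at $c'$ points.
\end{itemize}
The curves $C$ and $R_a$ have distinct dual hypersurfaces, so the monodromy group of the
hyperplane section of $C\cup R_a$ is the product of the two symmetric groups. Hence these
choices form an irreducible family, and any $r$ of the nodes of $Y$ are general points of
the curves on which they lie. The map from $X$ is unramified, by \eqref{tangent} and the
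transversality of $\Pi$. By Lemma~\ref{glue}, $X$ is a BN-curve, of type $(s+a+1,\rho-1)$.

Let $D_X$ consist of a divisor $D\subset C\cap S_k$, together with $j$ points of each
$R_i\cap H$ and two points of $Y\cap H$. In passing from $(C,D)$ to $(X,D_X)$, the number
$\nu_k$ changes by
\[x(aj+2)-3a(r+1)-(3r-1)=-\mu.\]
So the critical degrees for $X$ come from the degrees of $D$ with
$|\nu_k(\deg D)-\mu|<x$. These degrees are available because $\nu_k(kd)\geq\mu$. As
$(s,\rho)$ is $k$-good, we may choose $D$ to contain a divisor with
$0\leq\kappa=\nu_k<x$. Then $\kappa(D)=\nu_k(\deg D)$, and $K(D)$ surjects onto the sum of the
fibers at the remaining $q=\lfloor\kappa(D)/x\rfloor$ points of $D$. It therefore does so at
$q$ general points.

Consider a section of $N_X^\vee\otimes\omega_X(D_X)$. Its restriction to $Y$ is a tensor with
$\deg M=2$. If it vanishes on all later components, its restriction to $R_i$ is a tensor with
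$\deg M=j$, and its restriction to $C$ lies in $K(D)$. Each of these tensors satisfies
\eqref{node} at all the nodes of its component. So it suffices to prove three claims:
\begin{enumerate}
\item[(A)] On $R_i$, the $r+2+c'=x(j-1)$ conditions force the tensor to vanish.
\item[(B)] On $Y$, the $r+1$ conditions force the tensor to vanish.
\item[(C)] On $C$, the $\mu$ conditions have maximal rank on $K(D)$.
\end{enumerate}
These are open conditions on an irreducible family, so we may check each by a different
specialization.

\paragraph{Conditions imposed by a later component.}
Let $Z$ be one of $R_2,\dots,R_a,Y$, and fix the components before it. Suppose that $Z$ is
attached to $B$ at $h$ points, and to the other curve $B'$ at $h'$ points. Let
$0\leq\sigma\leq\min(h,h')$ with $\sigma\equiv h\pmod2$. If $Z=Y$, assume that
$h+\sigma\leq r$, or that $r=5$, $B=R_a$, and $\sigma=1$. Then:
\begin{quote}
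$(*)$ On any fixed space of tensors on $B$, the conditions imposed by a general $Z$ have rank
at least that of $(h-\sigma)/2$ general pairs and $\sigma$ general single conditions.
\end{quote}
To see this, match $\sigma$ of the nodes on $B$ with nodes on $B'$, and match the other nodes on
$B$ among themselves. The $h+\sigma$ points involved are general, and $B'$ spans $\pp^r$,
which gives $(*)$. In the special case with $r=5$, the five nodes on $R_a$ are general, and
the sixth node may be any point of $C\cap\Pi$. These points span $\Pi$, which is transverse to
$R_a$, so the same conclusion holds.

\paragraph{Conditions imposed by earlier components.}
By Lemma~\ref{glue}, $C$ specializes to a curve built from any rational normal curve $R_0$.
If $s\geq0$, we attach $\rho$ secant lines and $s$ rational normal curves. If $s<0$, we attach
$g$ secant lines and $-s$ lines meeting the curve once. Since $\rho\geq1$ and $g\geq2$, we may
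take the first attached curve $Z_1$ to be a secant line, and the second, $Z_2$, to be a secant
line or a rational normal curve. If one node of $Z_1$ or $Z_2$ is fixed and its other nodes move
on $R_0$, then its tangent directions at the fixed node span $V^*$, by \eqref{tangent}.

Let the nodes of $R_1,R_2,\dots$ tend to general points of $R_0$, and let the constants $t_l$
tend to the coordinates of these points on $R_0$. Then these curves all tend to $R_0$.
So, for a given component $R_i$ or $Y$, we may specialize the tangent lines of the
earlier components at its nodes to tangent lines of $R_0$. For a node on $C$, we may instead use
the tangent line of $Z_1$ or $Z_2$ at a point of attachment.

\paragraph{Proof of (A).}
Of the $r+2$ nodes joining $R_i$ to earlier components, set aside one node on $C$ if $r$ is
odd, two if $r=4$, and none otherwise. Use $Z_1$ and $Z_2$ at the nodes set aside, and $R_0$ at
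the others. By linearity, the directions at the nodes set aside may be taken to be general.
Now fix $R_i$ and its $r+2$ general points, and regard $R_0$ as a general rational normal curve
through them. Matching on $R_0$ turns the remaining conditions into general pairs on $R_i$.

For the $c'$ nodes joining $R_i$ to the next component, use $(*)$ with $\sigma\in\{0,1\}$. In
all we obtain $\delta$ general pairs and some general single conditions. Here
$\delta\leq x\leq2x-3$ if $r\geq6$, while $\delta=5$ if $r=5$, and $\delta=3$ if $r=4$. In each
case the pairs are independent by Lemma~\ref{pairs}(a), and the single conditions remove
what is left.

\paragraph{Proof of (B).}
This is a variant of the balancedness of the normal bundle along $Y$ proved in \cite{lv}. As
$N_Y^\vee(1)\simeq\oo(-2)^{r-2}\oplus\oo$, the tensors in question form a space of dimension
$r+1$. Specialize $r$ of the nodes to $R_0\cap\Pi$, and one node on $C$ to $u_0=Z_1\cap\Pi$.
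Attach $Z_2$ at $u_0$, and use its tangent line there. By linearity it suffices to show that
the first $r$ conditions leave a space of dimension one, whose generator does not vanish
at $u_0$.

For this, degenerate $R_0\cup Z_1$ to a polygon whose vertices $P_0,\dots,P_r$ form a basis of
$V^*$, with $Z_1=\overline{P_0P_1}$. Take the nodes to be $\hat u_i=P_{i+1}-P_i$, with indices
modulo $r+1$, at parameters $t_i$ on $Y$. A tensor $T$ is determined by the quadratic
polynomials $Q_i=T(P_i,\cdot)$. Since $T$ vanishes doubly on the diagonal,
\[Q_{i+1}-Q_i\ \text{ is a multiple of }\ (t-t_i)^2.\]
The first $r$ conditions say that $Q_i(t_i)=Q_{i+1}(t_i)=0$ for $1\leq i\leq r$. In particular,
$Q_2$ is a multiple of $(t-t_1)(t-t_2)$. If $Q_2=0$, then successively $Q_3=\dots=Q_r=0$. Then
$Q_1$, $Q_0$, and $Q_1-Q_0$ are multiples of the independent squares $(t-t_1)^2$, $(t-t_r)^2$, and
$(t-t_0)^2$, so $T=0$. Thus the space has dimension one, and its generator has $Q_2(t_0)\neq0$.

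\paragraph{Proof of (C).}
Apply $(*)$ to $Y,R_a,\dots,R_2$ in this order. If $r\geq10$, take $\sigma=h$ each time. If
$r\leq9$, take $\sigma\in\{1,2\}$ for each $R_i$, and $\sigma\in\{0,1\}$ for $Y$. Then match the
nodes of $R_1$ among themselves, leaving one node $u_0$ unmatched if $r$ is odd. We obtain
$\delta$ general pairs, some general single conditions, and possibly a condition at $u_0$, where
\[\delta=\lfloor(r+2)/2\rfloor\ \text{ if }r\geq10,\qquad 2\delta\leq\mu-(a-1)\ \text{ if }r\leq9.\]
It suffices to show that the pairs and the condition at $u_0$ have maximal rank. When $r$ is
odd, number the nodes of $R_1$ so that $u_{2i-1}$ is matched with $u_{2i}$. By \eqref{tangent},
as the constants vary, the directions at $u_0$ span the same space as the $(r+1)/2\geq3$
independent vectors $\hat u_{2i-1}+\hat u_{2i}$. In particular, they are not all tangent to $C$.

Put $p=q-1$, so that $px>\mu-3x$. Suppose first that $2\delta\leq p\min(p-1,x)$. By
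Lemma~\ref{pairs}(b), the pairs are independent even on the subspace of $K(D)$ vanishing at a
general point $u_0$. As $K(D)$ surjects onto the fiber at $u_0$, we are done. This covers
case~(i). Indeed, if $r\leq9$ then $a\geq r^2$, so $p>x$ and $a-1\geq3x$. If $r\geq10$, it is
enough that $p\geq\sqrt{r+2}+1$, and in case~(i) we have $p>18\sqrt r-3$.

There remains case~(ii) with $p<\sqrt{r+2}+1$. By \eqref{nu} and Lemma~\ref{dual}, we have
$h^0(M)=b=O(\sqrt r)$. Evaluation of $K(D)$ at a point of $D$ has maximal rank, because the
type is $1$-good. So Lemma~\ref{pairs}(c) applies. We are done unless $r$ is odd and some
$T\neq0$ satisfies the conditions of all the pairs. Fix such a $T$, independently of $u_0$. We
show that the condition at $u_0$ can be chosen to be nontrivial on $T$.

Write $T=\sum y_i\otimes\phi_i$, where $y_1,\dots,y_{r+1}$ are coordinates for which
$u_1,\dots,u_{r+1}$ are the coordinate points. Since $\sum\hat u_i=0$,
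\[T(\hat u_{2i-1}+\hat u_{2i},u_0)=-(y_{2i-1}\phi_{2i-1}+y_{2i}\phi_{2i})(u_0).\]
Suppose that this vanishes for all $i$ and general $u_0$. After renumbering, we get
$y_1/y_2=-\phi_2/\phi_1$. By general position, the pencil $\langle y_1,y_2\rangle$ has base
divisor exactly $u_3+\dots+u_{r+1}$. So $L(-u_3-\dots-u_{r+1})$ is the moving part of a pencil in
$|M|$. These line bundles vary in a family of dimension $\min(g,r-1)$, whereas the pencils in $|M|$
form a family of dimension $2(b-2)$. For $s=1$ this is a contradiction, as $g>r$. For $s=0$ and
$a=1$ we have $\kappa(D)<2x+8$, and \eqref{nu} gives
\[2(b-2)<4+\frac{8g+12}{x}<\min(g,r-1),\]
because $5\leq g\leq2r$ and $r$ is large. This is again a contradiction.
\end{proof}

\section{General Points in a Hyperplane Section}

We now combine these constructions, first for each fixed $r$ and then for all large $r$. Put
\[a_0=\lceil3r^{3/2}\rceil,\qquad A=a_0+1,\qquad\mu_0=ca_0+r+1.\]

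\begin{lm}\label{fixedr}
For each $r\geq5$, all but finitely many types are excellent. For $r=4$, all but finitely many
types are $2$-good.
\end{lm}
\begin{proof}
By Corollary~\ref{fixedg}, it suffices to treat all types of sufficiently large genus.

Let $r\geq5$. Call a type \emph{usable} if it is $1$-good, with $g\geq2$ and $\nu_1(d)\geq\mu_0$.
By Proposition~\ref{chain}(i) and \eqref{nu}, if $(s,\rho+1)$ is usable and $\rho\geq0$, then
$(s+A,\rho)$ is usable. Put $s_1=0$ if $r\geq6$, and $s_1=\mu_0+3$ if $r=5$. By
Corollary~\ref{s0} or Lemma~\ref{five}, the type $(s_1,\rho)$ is usable for large $\rho$, and
hence so is $(s_1+A,\rho)$. By Corollary~\ref{addline} and \eqref{nu}, there is a $\rho_1$ such
that $(s,\rho)$ is usable whenever $s_1\leq s\leq s_1+A$ and $\rho\geq\rho_1$. Iterating, we find
that $(s,\rho)$ is usable whenever
\[s\geq s_1\qquad\text{and}\qquad\rho+\lfloor(s-s_1)/A\rfloor\geq\rho_1.\]
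For large $g$, this includes the type of genus $g$ and smallest degree, which has
$s=\lfloor g/(r+1)\rfloor$. That type is excellent by Lemma~\ref{good-exc}. So are all types of
genus $g$, by Corollary~\ref{addline}.

Let $r=4$, and let $(s,\rho)$ have large genus $g$. Choose $i$ so that the genus $g-i(5A-1)$ of
$(s-iA,\rho+i)$ lies between $2$ and $5A$. Since $i$ is large, this type has large degree, and it
is $2$-good by Corollary~\ref{fixedg}. As $\nu_2(2d)=d+g-1$, we may apply
Proposition~\ref{chain}(i) $i$ times.
\end{proof}

\begin{lm}\label{larger}
Let $r$ be large. Every type is excellent, except possibly $(2,\rho)$ with $\rho\leq3$. For these
four types, $\kappa(D)=0$ for every $D\subset C\cap H$ with $\nu_1(\deg D)\leq2$.
\end{lm}
\begin{proof}
First let $s=1$ and $\rho\leq2r$. Then $\nu_1=(r-1)(b-2)-4(g-1)$ and $r+1\leq g\leq3r+1$, so the
critical degrees have $6\leq b\leq15$. Lemma~\ref{dual} exchanges $r+1$ with $b$, and so it
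preserves $\nu_1$. The dual curve has large genus and lies in one of $\pp^5,\dots,\pp^{14}$. Its type
is $1$-good by Lemma~\ref{fixedr}, and hence so is $(1,\rho)$.

Next we show, by induction on $d$, that every type with $s\geq0$ other than the four listed is
$1$-good. The case $s=0$ is Corollary~\ref{s0}. If $\rho\geq r+5$, apply Corollary~\ref{addline} to
$(s+1,\rho-r-1)$. So assume that $\rho\leq r+4$ and $s\geq2$. We apply Proposition~\ref{chain} as
follows.
\[\begin{array}{c|c|c|c}
\text{range}&\text{starting type}&a&\text{case}\\\hline
s=2,\ \rho\geq4&(0,\rho+1)&1&\text{(ii)}\\
3\leq s\leq a_0+3&(1,\rho+1)&s-2&\text{(ii)}\\
s\geq a_0+4&(s-A,\rho+1)&a_0&\text{(i)}
\end{array}\]
The hypothesis $\nu_1(d)\geq\mu$ follows from \eqref{nu}. In the first row,
$\nu_1(d)\geq3r-21$ and $\mu=r+7$. In the other rows, $\nu_1(d)\geq(r-5)(r+1)-2r$ and
$\mu=O(r^{3/2})$.

If $g\geq3$, these types have $\nu_1(d)\geq r-11\geq0$, so they are excellent by
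Lemma~\ref{good-exc}. If $g\leq2$, then $s=0$. In this case let
$C\cap H\subset D\subset C\cap S_2$ with $d+2\leq\deg D\leq d+r$. The points of $D$ off $H$ are
general, so the class of $D$ is general, and Theorem~\ref{LV} applies. Larger degrees follow
because $\nu_2(d+r)\geq0$. Thus these types are excellent too. Corollary~\ref{addline} now gives all
types with $s<0$.

Finally let $s=2$ and $\rho\leq3$. Here
\begin{equation}\label{stwo}
\nu_1(n)=x(n-r-8)-10-4\rho,
\end{equation}
so we need $\kappa=0$ in degree $r+8$. Take $C$ general of type $(1,\rho)$, and
$D\subset C\cap H$ of degree $r+6$. Then $b=7$ and $\kappa(D)=x-4-4\rho$. Attach a general rational
normal curve $R$ at $r+2$ points, and add two points of $R\cap H$ to $D$. The tensors on $R$ are
$(z-w)^2f(z)$ with $\deg f\leq r-2$. Specialize $C$ to contain a rational normal curve through the
nodes, and match the nodes on that curve. Then $f$ vanishes at $r+1$ or more points, so $f=0$. On
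$C$, match the nodes on $R$; by Lemma~\ref{pairs}(c), the resulting pairs cut $K(D)$ down to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
The omitted families are the types $(2,\rho)$ with $\rho\leq3$. Apply Lemma~\ref{larger} when $r$ is
large, and Lemma~\ref{fixedr} for each of the finitely many other values of $r$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

It remains to add points off the hyperplane, and to pass to other hypersurfaces.

\begin{lm}\label{two}
Let $r\geq5$, and suppose that $\kappa(D)=\max(0,\nu_1(\deg D))$ for all $D\subset C\cap H$ with
$\nu_1(\deg D)\leq2$. If $2\leq n\leq d+1$ and $xn\leq\chi$, then $\kappa(D_0+p+q)=0$ for
$D_0\subset C\cap H$ of degree $n-2$ and general $p,q\in C$.
\end{lm}
\begin{proof}
Let $q_0$ be another point of $C\cap H$. Since $\nu_1(n-1)=xn-\chi+2\leq2$, we have $\kappa(D_0)=0$
and $\kappa(D_0+q_0)\leq2$. So the image of $W=H^0(N_C(-D_0))$ in $N_C|_{q_0}$ has codimension at most
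$2$. We must show that $W$ surjects onto $N_C|_p\oplus N_C|_q$.

Let $y$ be the equation of $H$. Trivialize $\oo(1)$ at $p$ and $q$ by lifts, and consider
\[\psi\colon N_C|_p\oplus N_C|_q\to V^*/(\hat T_p+\hat T_q),\qquad
(\alpha,\beta)\mapsto y(\hat p)\beta-y(\hat q)\alpha.\]
For general $p$ and $q$, the subspace $yV^*\subset W$ maps isomorphically onto $\ker\psi$. So it
suffices to show that $\psi$ is surjective on the image of $W$. Specialize $q$ to $q_0$, where $\psi$
becomes $y(\hat p)\beta$. It is then surjective on the image of $W$, because $\hat T_p$ is transverse
to any given subspace of $V^*$ of codimension at most $2$ when $p$ is general.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity was shown in the introduction. Assume \eqref{eq:n}, which implies $n\leq2d$. We claim that,
outside a finite set of triples, a general BN-curve $C$ has reduced divisors $D$ of degree $n$ with
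$H^1(N_C(-D))=0$ of each of the following kinds:
\begin{enumerate}
\item[(1)] $D$ lies in the union of two hyperplanes;
\item[(2)] if \eqref{eq:m} holds, at least $m$ points of $D$ lie in one hyperplane.
\end{enumerate}

For $r=3$, both follow from the vanishing of $H^1(N_C(-2))$, which holds with six exceptions
\cite{quadrics}. For $r=4$, statement (1) follows from Lemma~\ref{fixedr}. Statement (2) follows from
\cite[Theorem~1]{p4}: with four exceptions, $N_C(-1)$ is nonspecial, and twisting it down by a general
effective divisor gives a bundle with $H^0=0$ or $H^1=0$.

For $r\geq5$, use Lemmas~\ref{fixedr} and~\ref{larger}. If $n\geq d+2$, both statements follow from
excellence; by \eqref{stwo}, this range does not occur for the four remaining types when $r$ is large.
Let $n\leq d+1$. If $n\geq2$, Lemma~\ref{two} gives (1), and it gives (2) when $m\leq n-2$. If
$m\geq n-1$ and \eqref{eq:m} holds, then $\nu_1(m)\leq0$, so $\kappa=0$ for $m$ points of $C\cap H$. One
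general point may be added, because $yV^*$ generates $N_C$ off $H$. This also covers $n\leq1$, and
proves the claim.

Let $U\subset(\pp^r)^n$ be the set of tuples of distinct points that lie on a smooth nondegenerate
BN-curve $C\not\subset S$ with $H^1(N_C(-\sum p_i))=0$. The evaluation map is smooth at such marked
curves, so $U$ is open. We must show that $U$ meets the irreducible variety
$S^m\times(\pp^r)^{n-m}$. If $S$ is a hyperplane, this is (2).

Otherwise let $S$ have equation $G$, of degree $e\geq2$. Choose coordinates in which
$[1:0:\dots:0]$ is a smooth point of $S$ with tangent hyperplane $y_1=0$. The hypersurfaces
\[S(t):\quad t^{-1}G(y_0,ty_1,\dots,ty_r)=0\]
are projectively equivalent to $S$ for $t\neq0$, and their flat limit at $t=0$ is $y_0^{e-1}y_1=0$.
Take $(C,D)$ as in (1), with the two hyperplanes $y_0=0$ and $y_1=0$. Each point of $D$ is a limit of
points of $S(t)$. By smoothness of the evaluation map, $C$ deforms so as to pass through these points.
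For small $t$ the deformed curve is not contained in $S(t)$, since $C\not\subset S(0)$. Therefore $U$
meets $S^n\subset S^m\times(\pp^r)^{n-m}$.
\end{proof}

\end{document}
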